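\documentclass[a4paper,10pt,fleqn]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}{Hypothesis}[section]

\def\transpose{{}^t\!}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\overline{G}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}

\numberwithin{equation}{section}

\begin{document}

\title{A barrier approach to large time behaviour of semilinear parabolic Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

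\textsc{\textbf{Abstract:}}\ Hu and Madec proved that the viscosity solution of a semilinear parabolic Neumann problem in a bounded convex domain satisfies $u(T,x)=\lambda T+v(x)+L+O(e^{-\hat\eta T})$, where $(v,\lambda)$ solves the ergodic problem. We give a short deterministic proof of their theorem. One explicit subsolution, inserted in the comparison principle, shows that the equation contracts the oscillation of the difference of two solutions. Banach's fixed point theorem then gives the existence and uniqueness of $(v,\lambda)$, and the rate follows. The proof uses no approximation, no coupling and no regularity estimate for $u$ or $v$.

\section{Introduction}
Let $G\subset\R^d$ be a bounded convex open set with inward unit normal $n$, and let $u$ be the viscosity solution of
\begin{align}\label{PDE}
\left\{
\begin{array}{ll}
\partial_t u=\LL u+f(x,\nabla u\,\sigma) & \text{in } (0,\infty)\times G,\\
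\partial_n u+g=0 & \text{on } (0,\infty)\times\partial G,
\end{array}
\right.
\end{align}
with a continuous initial value $u(0,\cdot)=h$. Here $\LL u=\frac12\tr(\sigma\transpose\sigma\nabla^2u)+\langle b,\nabla u\rangle$, the matrix $\sigma$ is constant and invertible, and $f$ is Lipschitz in its second variable. The associated ergodic PDE, for an unknown pair $(v,\lambda)$, is
\begin{align}\label{EPDE}
\left\{
\begin{array}{ll}
\LL v+f(x,\nabla v\,\sigma)=\lambda & \text{in } G,\\
\partial_n v+g=0 & \text{on } \partial G.
\end{array}
\right.
\end{align}
Our subject is the main theorem of Hu and Madec (Theorem 4.3 in the arXiv version of \cite{HM}): there are constants $L\in\R$ and $C,\hat\eta>0$ such that
\begin{align}\label{goal}
|u(T,x)-\lambda T-v(x)-L|\leq Ce^{-\hat\eta T},\qquad\forall T\geq0,\ \forall x\in\G.
\end{align}

In \cite{BDL}, Barles and Da Lio treat ergodic Neumann problems for fully nonlinear equations by means of H\"older estimates and the strong maximum principle. In \cite{DL}, Da Lio proves large time convergence in that setting, without a rate.

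In \cite{HM}, the estimate \eqref{goal} is obtained through backward stochastic differential equations (BSDEs), following the method of Hu, Madec and Richou \cite{HMR}. The reflection is penalized, the penalty is mollified and the ergodic BSDE (EBSDE) is discounted. A coupling estimate from \cite{Madec} and a gradient estimate are applied to the approximate problems, and the three approximations are then removed. The existence and the uniqueness of $(v,\lambda)$ are established separately beforehand. We know of no other published proof of \eqref{goal} under the same hypotheses.

Exponential rates for related problems in the whole space have been obtained in several ways. In \cite{Conforti}, Conforti uses coupling by reflection of controlled diffusions. In \cite{Porretta}, Porretta estimates weighted oscillations for linear equations by doubling the variables. In \cite{ZZ}, the recent work closest to our scheme, Zhao and Zhao prove that certain sublinear Markov semigroups contract a weighted oscillation; they derive the local contraction from the parabolic Harnack inequality.

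Our proof goes as follows. Write $S_th=u(t,\cdot)$. We show that, for some $\tau>0$ and $\delta\in(0,1)$,
\begin{align}\label{contraction}
\osc(S_\tau h_1-S_\tau h_2)\leq(1-\delta)\osc(h_1-h_2),\qquad\forall h_1,h_2\in\CC(\G).
\end{align}
Then $v$ is the fixed point of $S_\tau$ modulo constants, and \eqref{goal} follows by iteration. To prove \eqref{contraction}, we normalize $h_1-h_2$ to take its values in $[0,1]$ and bound the difference of the two solutions from below by
\begin{align}\label{formula}
\psi(t,x)=e^{-\beta^2t}\Big(H(t,x)-ae^{-kt}|x|^2-\tfrac14(1-e^{-kt})\Big)_+^3 .
\end{align}
Here $H$ is the evolution of the normalized difference under an Ornstein--Uhlenbeck semigroup of the whole space, so it is a Gaussian integral. The quadratic term gives the normal derivative the right sign. The cube absorbs all first order terms, including the nonlinearity and the artificial Ornstein--Uhlenbeck drift.

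Several of these ideas are classical. The passage from \eqref{contraction} to ergodicity is Doeblin's argument (see \cite{HaMa}), known in its nonlinear form as the span contraction of Markov control theory (see \cite{HL}). The alternative between a function and its complement to $1$, and barriers made of a power of a positive part, are familiar from growth lemmas such as those of \cite{KS}. Absorbing a drift by a power is the analytic counterpart of applying H\"older's inequality to a Girsanov density, as in \cite{ATW}.

The contribution of this paper is the barrier \eqref{formula}, which we have not seen elsewhere. It replaces the coupling, Harnack and regularity estimates of the works above by a few lines of differentiation, valid up to the boundary. The only results we quote are those which give a meaning to the statement: the well-posedness of \eqref{PDE} and, for the probabilistic formulation, its representation by a BSDE. Both are finite horizon results which also hold for degenerate $\sigma$, where \eqref{contraction} can fail.

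Section 2 fixes the notations. Section 3 contains the hypotheses, the quoted results and two simple consequences of them. The theorem is stated and proved in Section 4.

\section{Notations}
Gradients are row vectors, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm of a matrix, and $s_+=\max(s,0)$. The standard Gaussian measure on $\R^d$ is denoted by $\mathcal N$. For $w\in\CC(\G)$, we put $\osc w=\max_{\G}w-\min_{\G}w$. This is twice the quotient norm on $\CC(\G)/\R$, the space of continuous functions modulo constants, so $(\CC(\G)/\R,\osc)$ is a Banach space. We also put
\begin{align*}
\LL_0w=\tfrac12\tr(\sigma\transpose\sigma\nabla^2w),\qquad F(x,p)=\langle b(x),p\rangle+f(x,p\sigma).
\end{align*}

A function $u\in\CC(\R_+\times\G)$ is a viscosity subsolution of \eqref{PDE} if, whenever $\chi$ is of class $\CC^2$ and $u-\chi$ has a local maximum at $(t,x)\in(0,\infty)\times\G$, we have at that point
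\begin{align}\label{viscosity}
\partial_t\chi-\LL_0\chi-F(x,\nabla\chi)\leq0,\qquad\text{or}\qquad x\in\partial G\ \text{ and }\ \partial_n\chi+g\geq0.
\end{align}
Supersolutions are defined with local minima and the reverse inequalities, and a solution is both. The definition for \eqref{EPDE} is the same, with $v\in\CC(\G)$, test functions $\chi(x)$, and $\lambda$ in place of $\partial_t\chi$.

\section{Preliminaries}
\subsection{The parabolic PDE}
\begin{hypo}\label{hypG}
\begin{enumerate}
\item $G$ is a nonempty bounded convex open set and $\partial G$ is of class $W^{3,\infty}$.
\item $G=\{\phi>0\}$ and $\partial G=\{\phi=0\}$, where $\phi\in\CC^2(\R^d)$ has Lipschitz second derivatives and $\nabla\phi=n$ on $\partial G$.
\end{enumerate}
\end{hypo}

\begin{hypo}\label{hypC}
\begin{enumerate}
\item $\sigma\in\R^{d\times d}$ is invertible, $b:\G\to\R^d$ is Lipschitz, and $g\in\CC^1(\G)$ has a Lipschitz gradient.
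\item There are a constant $\ell$ and a continuous function $m$ on $\R_+$, with $m(0)=0$, such that for all $x,y\in\G$ and $z,z'\in\R^{1\times d}$,
\begin{align*}
|f(x,z)-f(x,z')|\leq\ell|z-z'|,\qquad|f(x,z)-f(y,z)|\leq m\big((1+|z|)|x-y|\big).
\end{align*}
\end{enumerate}
\end{hypo}

These hypotheses are in force from now on. They are those of \cite{HM}, without the normalization made there that $b$ be $\CC^1$ and dissipative. With $M=\ell+\max_{\G}|\sigma^{-1}b|$, we have
\begin{align}\label{lip}
|F(x,p)-F(x,p')|\leq M|(p-p')\sigma|.
\end{align}
After a translation, $B(0,r)\subset G\subset B(0,R)$ for some $0<r\leq R$. If $x\in\partial G$, convexity gives $\langle y-x,n(x)\rangle\geq0$ for all $y\in\G$. The choice $y=-rn(x)$ yields
\begin{align}\label{star}
|x|\geq-\langle x,n(x)\rangle\geq r,\qquad\forall x\in\partial G.
\end{align}

\begin{lemm}[Well-posedness]\label{wellposed}
If $u_1$ is a viscosity subsolution and $u_2$ a viscosity supersolution of \eqref{PDE}, and if $u_1(0,\cdot)\leq u_2(0,\cdot)$ on $\G$, then $u_1\leq u_2$. For every $h\in\CC(\G)$, there is a unique viscosity solution $u$ with $u(0,\cdot)=h$.
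\end{lemm}
\begin{proof}
The comparison principle is due to Barles, see \cite[Theorem II.1]{Barles93} and \cite{Barles99}. For existence, see \cite{Barles99} or \cite[Theorem 4.3]{PZ}.
\end{proof}

We set $S_th=u(t,\cdot)$. The equation is autonomous, so uniqueness gives $S_{t+s}=S_tS_s$.

\begin{defi}
A barrier is a function $\psi$, continuous on $\R_+\times\R^d$ and of class $\CC^2$ for $t>0$, such that
\begin{align}
&\partial_t\psi-\LL_0\psi+M|\nabla\psi\,\sigma|\leq0&&\text{on }(0,\infty)\times\G,\label{B1}\\
&\partial_n\psi\geq0&&\text{on }(0,\infty)\times\partial G.\label{B2}
\end{align}
\end{defi}

\begin{lemm}\label{barrier}
If $\psi$ is a barrier and $h_1,h_2\in\CC(\G)$ satisfy $h_1-h_2\geq\psi(0,\cdot)$ on $\G$, then $S_th_1-S_th_2\geq\psi(t,\cdot)$ on $\G$ for all $t\geq0$.
\end{lemm}
\begin{proof}
Let $u_2(t,\cdot)=S_th_2$. By Lemma \ref{wellposed}, it suffices to show that $u_2+\psi$ is a subsolution. At a local maximum of $u_2+\psi-\chi$, the function $\chi-\psi$ is a test function for $u_2$, so it satisfies one of the two conditions in \eqref{viscosity}. If it satisfies the first one, so does $\chi$, by \eqref{lip} and \eqref{B1}. If it satisfies the second one, so does $\chi$, by \eqref{B2}.
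\end{proof}

Constants are barriers, and $h_1$ and $h_2$ may be exchanged. Hence
\begin{align}\label{minmax}
\min(h_1-h_2)\leq S_th_1-S_th_2\leq\max(h_1-h_2),\qquad\forall t\geq0.
\end{align}
In particular $S_t(h+c)=S_th+c$ for $c\in\R$, so $S_t$ acts on $\CC(\G)/\R$.

\subsection{The BSDE and the ergodic problem}
Probability is needed only to state the result in both of the forms given in \cite{HM}. Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration. For $x\in\G$, let $(X^x,K^x)$ be the reflected diffusion in $\G$ (see \cite{LS}):
\begin{align*}
X_t^x=x+\int_0^tb(X_s^x)\,\der s+\int_0^t\nabla\phi(X_s^x)\,\der K_s^x+\sigma W_t,
\end{align*}
where $K^x$ is continuous, nondecreasing, starts from $0$ and increases only when $X^x\in\partial G$.

\begin{lemm}[Representation]\label{representation}
For $h\in\CC(\G)$, $T>0$ and $x\in\G$, the BSDE
\begin{align}\label{BSDE}
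Y_t^{T,x}=h(X_T^x)+\int_t^Tf(X_s^x,Z_s^{T,x})\,\der s+\int_t^Tg(X_s^x)\,\der K_s^x-\int_t^TZ_s^{T,x}\,\der W_s
\end{align}
has a unique adapted solution on $[0,T]$ with $\E\big[\sup_t|Y_t^{T,x}|^2+\int_0^T|Z_s^{T,x}|^2\der s\big]<\infty$. It satisfies $Y_t^{T,x}=(S_{T-t}h)(X_t^x)$.
\end{lemm}
\begin{proof}
This is the Feynman--Kac formula of Pardoux and Zhang \cite[Theorems 1.7 and 4.3]{PZ}, combined with the uniqueness in Lemma \ref{wellposed}. (Their proof that the formula defines a continuous function is corrected in \cite{PR}. Here this is the usual stability of BSDEs, since $Y^{T,x}+\int_0^\cdot g(X^x_s)\,\der K^x_s$ solves a BSDE without boundary term.)
\end{proof}

We call $(v,\lambda)\in\CC(\G)\times\R$ a Markovian solution of the EBSDE if, for every $x\in\G$, the process $Y^x=v(X^x)$ satisfies, for all $0\leq t\leq T<\infty$,
\begin{align}\label{EBSDE}
Y_t^x=Y_T^x+\int_t^T\big(f(X_s^x,Z_s^x)-\lambda\big)\der s+\int_t^Tg(X_s^x)\,\der K_s^x-\int_t^TZ_s^x\,\der W_s,
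\end{align}
for some predictable $Z^x$ with $\E\int_0^T|Z_s^x|^2\der s<\infty$ for all $T$.

\begin{lemm}\label{equivalence}
For $(v,\lambda)\in\CC(\G)\times\R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $S_tv=v+\lambda t$ for all $t\geq0$;
\item[(b)] $(v,\lambda)$ is a viscosity solution of \eqref{EPDE};
\item[(c)] $(v,\lambda)$ is a Markovian solution of \eqref{EBSDE}.
\end{enumerate}
\end{lemm}
\begin{proof}
A test function for $v(x)+\lambda t$ has time derivative $\lambda$ at the point of contact. Conversely, a test function $\chi(x)$ for $v$ gives the test function $\chi(x)+\lambda t$ for $v(x)+\lambda t$. So (b) says that $v(x)+\lambda t$ solves \eqref{PDE}, which is (a) by uniqueness.

Next, $(v(X^x),Z)$ satisfies \eqref{EBSDE} on $[0,T]$ if and only if $(v(X_t^x)+\lambda(T-t),Z_t)$ satisfies \eqref{BSDE} with $h=v$. By Lemma \ref{representation} at $t=0$, (c) implies (a). If (a) holds, the same lemma shows that $(v(X^x),Z^{T,x})$ satisfies \eqref{EBSDE} on $[0,T]$. The processes $Z^{T,x}$ are consistent as $T$ varies, because $\int_0^\cdot Z_s^{T,x}\der W_s$ is the martingale part of $v(X^x)$. This gives (c).
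\end{proof}

\section{Large time behaviour}
\subsection{Convergence and rate}

\begin{theo}\label{main}
Under Hypotheses \ref{hypG} and \ref{hypC}, there is a pair $(v,\lambda)$ which is a viscosity solution of \eqref{EPDE} and a Markovian solution of \eqref{EBSDE}. For either problem, $\lambda$ is unique and $v$ is unique up to an additive constant.

Moreover, there is $\hat\eta>0$, depending only on $\sigma$, $r$, $R$ and $M$, with the following property. For every $h\in\CC(\G)$ there is $L\in\R$ such that the viscosity solution $u$ of \eqref{PDE} with initial value $h$ satisfies, for all $T\geq0$ and $x\in\G$,
\begin{align*}
|u(T,x)-\lambda T-v(x)-L|\leq2\osc(h-v)\,e^{-\hat\eta T}.
\end{align*}
Equivalently,
\begin{align*}
|Y_0^{T,x}-\lambda T-Y_0^x-L|\leq2\osc(h-v)\,e^{-\hat\eta T}.
\end{align*}
\end{theo}

The theorem rests on one proposition, which is proved in Subsection \ref{proofprop}.

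\begin{prop}\label{key}
There are $\tau>0$ and $\delta\in(0,1/2)$, depending only on $\sigma$, $r$, $R$ and $M$, such that
\begin{align*}
\osc(S_\tau h_1-S_\tau h_2)\leq(1-\delta)\osc(h_1-h_2),\qquad\forall h_1,h_2\in\CC(\G).
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Banach's theorem, $S_\tau$ has a unique fixed point in $\CC(\G)/\R$. Let $v$ represent it. Since $S_t$ commutes with $S_\tau$, the class of $S_tv$ is also fixed, so $S_tv=v+c(t)$ with $c(t)\in\R$. The function $c$ is continuous, and additive by the semigroup property, so $c(t)=\lambda t$ for some $\lambda$. If $S_tv'=v'+\lambda't$ for all $t$, then the class of $v'$ is fixed by $S_\tau$, so $v'-v$ is constant and $\lambda'=\lambda$. By Lemma \ref{equivalence}, this proves the first part.

Let $I_T$ be the range of the function $S_Th-S_Tv=u(T,\cdot)-\lambda T-v$ on $\G$. By \eqref{minmax}, the compact intervals $I_T$ decrease as $T$ increases, so they have a common point $L$. By Proposition \ref{key}, the length of $I_T$ is at most
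\begin{align*}
(1-\delta)^{\lfloor T/\tau\rfloor}\osc(h-v)\leq2e^{-\delta T/\tau}\osc(h-v).
\end{align*}
This is the first estimate, with $\hat\eta=\delta/\tau$. The second one is the same, since $Y_0^{T,x}=u(T,x)$ and $Y_0^x=v(x)$.
\end{proof}

\subsection{Proof of the proposition}\label{proofprop}
Put $\gamma=\tr(\sigma\transpose\sigma)$ and
\begin{align*}
a=\frac{4\gamma\|\sigma^{-1}\|^2}{r^2},\qquad k=4a\gamma,\qquad\beta=M+kR\|\sigma^{-1}\|,\qquad\tau=\frac{\log(24aR^2)}{k},\qquad\delta=\frac{e^{-\beta^2\tau}}{8^3}.
\end{align*}
Then $\sqrt k\,\|\sigma^{-1}\|=ar$. Since $\gamma\geq\|\sigma\|^2$, we also have $aR^2\geq ar^2\geq4$.

Let $\omega=\osc(h_1-h_2)$. By \eqref{minmax}, we may assume that $\omega>0$. Write
\begin{align*}
h_1-h_2=\min(h_1-h_2)+\omega\zeta,
\end{align*}
and extend $\zeta$ to a continuous function $\R^d\to[0,1]$ by composing it with the projection on $\G$. Define $H$ by Mehler's formula:
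\begin{align*}
H(t,x)=\int_{\R^d}\zeta\big(e^{-kt}x+s_t\sigma y\big)\,\mathcal N(\der y),\qquad s_t=\Big(\frac{1-e^{-2kt}}{2k}\Big)^{1/2}.
\end{align*}
Exchanging $h_1$ and $h_2$ replaces $\zeta$ by $1-\zeta$ and $H$ by $1-H$. So we may assume that
\begin{align}\label{half}
H(\tau,0)\geq\tfrac12.
\end{align}
The function $H$ is continuous on $\R_+\times\R^d$, with $0\leq H\leq1$ and $H(0,\cdot)=\zeta$. For $t>0$ it is smooth, and differentiation of the Gaussian kernel gives
\begin{align*}
\partial_tH-\LL_0H+k\langle x,\nabla H\rangle=0,\qquad
\nabla H\,\sigma=\frac{e^{-kt}}{s_t}\int_{\R^d}\zeta\big(e^{-kt}x+s_t\sigma y\big)\,\transpose y\;\mathcal N(\der y).
\end{align*}
The last integral has norm at most $1$, because $\int|\langle y,\xi\rangle|\,\mathcal N(\der y)\leq1$ for every unit vector $\xi$. If $e^{-kt}\leq1/4$, then $1/s_t\leq2\sqrt k$. Therefore
\begin{align}\label{gradient}
|\nabla H(t,\cdot)|\leq2\sqrt k\,\|\sigma^{-1}\|e^{-kt}=2ar\,e^{-kt}\qquad\text{whenever }e^{-kt}\leq\tfrac14.
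\end{align}
Now set
\begin{align*}
q(t,x)=H(t,x)-ae^{-kt}|x|^2-\tfrac14(1-e^{-kt}),\qquad\psi=e^{-\beta^2t}q_+^3.
\end{align*}
We claim that $\psi$ is a barrier. It is continuous, and of class $\CC^2$ for $t>0$. Its first and second derivatives vanish where $q\leq0$, so we need to check \eqref{B1} and \eqref{B2} only where $q>0$.

\medskip
\noindent\emph{The inequality \eqref{B1}.} Since $\LL_0|x|^2=\gamma$ and $k=4a\gamma$,
\begin{align*}
\partial_tq-\LL_0q+k\langle x,\nabla q\rangle=e^{-kt}\Big(-ak|x|^2+a\gamma-\frac k4\Big)\leq0.
\end{align*}
On $\G$ we have $|\langle x,\nabla q\rangle|\leq R\|\sigma^{-1}\|\,|\nabla q\,\sigma|$, and hence $\partial_tq-\LL_0q+M|\nabla q\,\sigma|\leq\beta|\nabla q\,\sigma|$. Where $q>0$, it follows that
\begin{align*}
e^{\beta^2t}\big(\partial_t\psi-\LL_0\psi+M|\nabla\psi\,\sigma|\big)
&=-\beta^2q^3+3q^2\big(\partial_tq-\LL_0q+M|\nabla q\,\sigma|\big)-3q|\nabla q\,\sigma|^2\\
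&\leq-q\big(\beta^2q^2-3\beta q|\nabla q\,\sigma|+3|\nabla q\,\sigma|^2\big)\leq0,
\end{align*}
because the quadratic form $y^2-3yz+3z^2$ is nonnegative.

\medskip
\noindent\emph{The inequality \eqref{B2}.} Let $x\in\partial G$ and $q(t,x)>0$. By \eqref{star} and $ar^2\geq4$, we have $4e^{-kt}\leq ae^{-kt}|x|^2<H(t,x)\leq1$. So \eqref{gradient} applies and, by \eqref{star} again,
\begin{align*}
\partial_nq=\partial_nH-2ae^{-kt}\langle x,n(x)\rangle\geq-2ar\,e^{-kt}+2ar\,e^{-kt}=0.
\end{align*}
Thus $\partial_n\psi=3e^{-\beta^2t}q^2\,\partial_nq\geq0$, and the claim is proved.

\medskip
\noindent\emph{Conclusion.} At time $0$ we have $q\leq\zeta$, so $\psi(0,\cdot)\leq\zeta^3\leq\zeta$. At time $\tau$ we have $e^{-k\tau}=1/(24aR^2)\leq1/4$, so \eqref{half} and \eqref{gradient} give, for all $x\in\G$,
\begin{align*}
q(\tau,x)\geq H(\tau,0)-2arR\,e^{-k\tau}-aR^2e^{-k\tau}-\frac14\geq\frac12-\frac3{24}-\frac14=\frac18.
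\end{align*}
Hence $\psi(\tau,\cdot)\geq\delta$ on $\G$. We apply Lemma \ref{barrier} to the barrier $\min(h_1-h_2)+\omega\psi$ and use the upper bound in \eqref{minmax}:
\begin{align*}
\min(h_1-h_2)+\delta\omega\leq S_\tau h_1-S_\tau h_2\leq\max(h_1-h_2).
\end{align*}
Therefore $\osc(S_\tau h_1-S_\tau h_2)\leq(1-\delta)\omega$. \qed

\begin{rema}
In \cite{HM}, the exponent $\hat\eta$ is an unspecified positive constant supplied by the coupling estimate. Here $\hat\eta=\delta/\tau$ is given by a formula, although a very conservative one. It does not depend on $g$ or $h$, and it depends on $f$ only through $\ell$.
\end{rema}

\end{document}
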